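\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gcl}{\gamma_{\rm cl}}
\newcommand{\gopt}{\gamma_{\rm opt}}

\begin{document}
\title{Steering state statistics with coherent feedback:\\ a convex solution of the quantum LQG problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear quantum system that is to be regulated by a second quantum system, with no meas-urement required in the loop. Minimizing a mean-square cost in this setting is the coherent quantum LQG problem. The controller must preserve commutation relations, which makes the problem nonconvex in the controller matrices, and existing methods give no guarantee of global optimality. Here we solve the problem over controllers of all orders. Closed-loop statistics are attainable if and only if they satisfy one convex matrix inequality. As a consequence, the optimal cost is the classical LQG cost plus the minimum of an explicit convex functional. Semidefinite programs yield physically realizable controllers that approach this cost, and a dual problem certifies their accuracy. No stationary nonlinear controller does better. Finally, we exhibit a one-mode plant for which every bound on the order of the controller entails a loss.
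\end{abstract}

\section{Introduction}
Classical LQG theory identifies the best of all controllers: it consists of a Kalman filter and a constant gain, and it has the order of the plant. When plant and controller are both quantum systems, the controller matrices must satisfy quadratic equations known as physical realizability conditions \cite{JNP}, which the classical design violates in general. Nurdin, James and Petersen \cite{NJP} posed the resulting {\em coherent quantum LQG problem} and attacked it through rank-constrained matrix inequalities. Later work supplied necessary conditions for optimality \cite{VP}, gradient methods \cite{SVP} and evolutionary search \cite{HP}, and showed that coherent controllers can outperform measurement-based ones \cite{HM}. These methods fix the order of the controller, usually to that of the plant. To our knowledge, no general method has been available for finding the optimal cost, or for certifying that a design is within a given tolerance of it.

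Our starting point is the approach of Chen, Georgiou and Pavon \cite{CGP} to classical output feedback. They ask which {\em statistics} a controller can produce. An orthogonal decomposition gives a lower bound on the covariance, a margin above the bound can be supplied by the controller, and optimization over statistics is a semidefinite program. We apply this reasoning to complex second moments, whose imaginary parts are commutators. Physical realizability turns out to fix the imaginary part as an {\em affine} function of the closed-loop response, and what remains is convex (Theorem \ref{thm:feas}). From this we obtain the optimal cost and its dual description (Theorem \ref{thm:opt}), a convergent synthesis method (Theorem \ref{thm:sdp}), and the fact that nonlinear controllers bring no gain (Theorem \ref{thm:nonlin}). We do not determine the best controller of a prescribed order. Proposition \ref{prop:ex} shows that prescribing the order can itself be suboptimal.

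The closest earlier work is \cite{SPV}. There, realizability is written as a quadratic equality constraint on a Youla parameter, using the frequency-domain criterion of \cite{SP}, and the resulting nonconvex problem is treated by projected gradients. Making a given system realizable by adding noise channels is an idea from \cite{Caves,JNP,VuP}. It was combined with convex optimization, for open-loop passive equalizers, in \cite{UJ}. Background on linear quantum systems can be found in \cite{NY}.

\section{Steering by coherent feedback}\label{sec:steer}
Let $J=I\otimes\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, of a size given by the context, and let $\Omega=I+iJ\ge0$. Consider the plant
\begin{subequations}\label{eq:plant}
\begin{align}
dx&=Ax\,dt+B\,du+B_w\,dw,\\
dy&=Cx\,dt+D\,dw,
\end{align}
\end{subequations}
with $n$ self-adjoint state variables whose commutator matrix is $2i\Theta$. All matrices are real, $\Theta$ is skew-symmetric and nonsingular, and
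\begin{equation}\label{eq:PRplant}
A\Theta+\Theta A'+BJB'+B_wJB_w'=0,\quad \Theta C'+B_wJD'=0,\quad DJD'=J.
\end{equation}
As in \cite{NJP}, a controller has the form
\begin{subequations}\label{eq:ctrl}
\begin{align}
d\xi&=a\xi\,dt+b_0\,dy+b_1\,dv_1+b_2\,dv_2,\\
du&=\beta\,dt+dv_1,\qquad \beta=c\xi.
\end{align}
\end{subequations}
Here $w,v_1,v_2$ are independent vacuum fields with It\^o matrix $\Omega$. The dimensions of $\xi$ and $v_2$ are at our disposal. Put $b=[b_0,b_1,b_2]$ and $d=[0,I,0]$. The controller is {\em physically realizable} if
\begin{equation}\label{eq:PR}
a\theta+\theta a'+bJb'=0,\qquad \theta c'+bJd'=0
\end{equation}
for a nonsingular real skew-symmetric $\theta$. It is {\em admissible} if it is also stabilizing, that is, if $\left[\begin{smallmatrix}A&Bc\\ b_0C&a\end{smallmatrix}\right]$ is Hurwitz. Its cost is the stationary value
\[
\gamma=\E\{z'z\},\qquad z=C_zx+D_z\beta,\qquad R:=D_z'D_z>0.
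\]
The symmetrized second moments of \eqref{eq:plant} and \eqref{eq:ctrl} equal those of the same equations driven by standard Wiener processes \cite{NJP}. The words covariance and spectrum refer to these moments.

We make the usual assumption of LQG theory that the Riccati equations
\begin{align}
AP+PA'+B_wB_w'-LDD'L'&=0,& L&=(PC'+B_wD')(DD')^{-1},\label{eq:filterARE}\\
A'\Pi+\Pi A+C_z'C_z-K'RK&=0,& K&=R^{-1}(B'\Pi+D_z'C_z),\label{eq:ctrlARE}
\end{align}
have solutions for which $A-LC$ and $A-BK$ are Hurwitz.

We write $H_2$ for the Hardy space of transfer functions with real impulse response, and $RH_2$ for its rational members. For real rational $F$ we set $F^*(s)=F(-s)'$, which is the conjugate transpose on the imaginary axis. Inequalities between functions of $s$ are meant for all $s=i\omega$, and $\int$ without limits stands for $\frac1{2\pi}\int_{-\infty}^\infty d\omega$. Functions with a real inverse Fourier transform are unchanged by the {\em reflection} $F(i\omega)\mapsto\overline{F(-i\omega)}$.

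\subsection{Realizability of transfer functions}
The first lemma is a form of the criterion in \cite{SP}. We prove it because our transfer functions are not square and because any hidden modes must be stable.

\begin{lemma}\label{lem:PR}
Let $\cK=d+c(sI-a)^{-1}b$ with $dJd'=J$. If \eqref{eq:PR} holds for a skew-symmetric $\theta$, then $\cK J\cK^*=J$. Conversely, if a stabilizing controller \eqref{eq:ctrl} satisfies $\cK J\cK^*=J$, then there is an admissible controller with transfer function $[\cK,0]$.
\end{lemma}

\begin{IEEEproof}
For the first claim, expand $\cK J\cK^*$ and substitute $bJd'=-\theta c'$ and $bJb'=(sI-a)\theta+\theta(-sI-a')$.

For the converse, pass to a minimal realization. This only removes factors from the closed-loop characteristic polynomial, so the controller remains stabilizing. We construct $\theta$ as a storage function, following \cite{Willems}. Consider the controllable system
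\[
\dot p=a'p+c'r,\qquad q=b'p+d'r.
\]
For two compactly supported trajectories, the integral of $r_1'Jr_2-q_1'Jq_2$ over the whole time axis vanishes, by Parseval's identity and $\cK J\cK^*=J$. Every state can be returned to zero by an input that depends on that state alone. Hence the integral over $(-\infty,t]$ depends only on $p_1(t)$ and $p_2(t)$. It is bilinear and skew-symmetric, so it equals $p_1(t)'\theta p_2(t)$. Differentiation in $t$ gives \eqref{eq:PR}.

If $\theta$ is singular, choose coordinates in which $\theta=\diag(\theta_1,0)$ with $\theta_1$ nonsingular. Partition $a=(a_{jk})$ accordingly and let $\hat b_j$ be the lower block of $b_j$. By \eqref{eq:PR}, $\hat b_1=0$. Append states and noise channels, replacing $a,b,c,\theta$ by
\[
\begin{bmatrix}a&0\\ a_3&a_4\end{bmatrix},\quad
\begin{bmatrix}b&0\\ h&h_3\end{bmatrix},\quad
[c,\,0],\quad
\begin{bmatrix}\theta&-\kappa'\\ \kappa&0\end{bmatrix},
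\]
where $h=[h_0,h_1,h_2]$ and $\kappa=[\kappa_1,I]$. The last matrix is nonsingular. The new equations in \eqref{eq:PR} are
\[
\kappa c'+h_1J=0,\quad a_3\theta+a_4\kappa+\kappa a'+hJb'=0,\quad
h_3Jh_3'=a_3\kappa'-\kappa a_3'-hJh'.
\]
The second block column of the middle equation reads
\[
-a_4=a_{22}'+\kappa_1a_{21}'+h_0J\hat b_0'+h_2J\hat b_2'.
\]
Since $(a,b)$ is controllable, so is $(a_{22},[a_{21},\hat b_0,\hat b_2])$. We may thus choose $\kappa_1,h_0,h_2$ to make $a_4$ Hurwitz. The first equation then gives $h_1$, and the first block column of the middle one can be solved for $a_3$. The third can be solved because every real skew-symmetric matrix has the form $h_3Jh_3'$. The new modes are stable and do not affect $u$.
\end{IEEEproof}

In particular, allowing a singular $\theta$, that is, classical variables inside the controller, produces no further closed loops.

\subsection{Feasibility conditions}
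We now ask which stationary statistics an admissible controller can produce. As in \cite{CGP}, we introduce the Kalman filter
\begin{equation}\label{eq:KF}
d\hat x=A\hat x\,dt+B\,du+L\,de,\qquad de=dy-C\hat x\,dt.
\end{equation}
It serves for the analysis only and need not be realizable. Let $\nu=\beta+K\hat x$ be the deviation from the classical control law. With $H=(sI-A+LC)^{-1}$, define
\begin{gather*}
X=I+KHB,\quad Y=-KHL,\quad M=I-CHL,\quad N=CHB,\\
E=D+CH(B_w-LD).
\end{gather*}
In transfer function notation,
\begin{equation}\label{eq:enu}
e=My-Nu=Ew,\qquad \nu=Xu-Yy-v_1 .
\end{equation}
By \eqref{eq:filterARE}, $EE^*=DD'$, and the error $x-\hat x$ has covariance $P$ and is orthogonal to the past of $e,v_1,v_2$. The plant has transfer function $M^{-1}[N,E]$, so \eqref{eq:PRplant} and the first part of Lemma \ref{lem:PR} give
\begin{equation}\label{eq:key}
MJM^*-NJN^*=EJE^*.
\end{equation}

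Connect a stabilizing controller to \eqref{eq:KF} and regard $e,v_1,v_2$ as the inputs. The state matrix is again the closed-loop matrix. Therefore
\begin{equation}\label{eq:youla}
\nu=Q_0e+Q_1v_1+Vv_2,\qquad Q_0,Q_1,V\in RH_2,
\end{equation}
and, by \eqref{eq:enu}, the controller has transfer function
\begin{equation}\label{eq:K}
\cK=(X+Q_0N)^{-1}\,[\,Y+Q_0M,\ I+Q_1,\ V\,].
\end{equation}
Conversely, for any $Q_0,Q_1,V\in RH_2$, equations \eqref{eq:KF}, \eqref{eq:youla} and $\beta=\nu-K\hat x$ define a stabilizing controller of the form \eqref{eq:ctrl}. Its closed-loop poles are those of $A-LC$, $A-BK$ and $[Q_0,Q_1,V]$. This is the Youla parametrization. Put
\[
Q=[Q_0,Q_1],\qquad U=[Q_0E,\,Q_1].
\]
The condition $\cK J\cK^*=J$ becomes $VJV^*=\cD(Q)$, where
\begin{align}\nonumber
\cD(Q)={}&(X+Q_0N)J(X+Q_0N)^*-(Y+Q_0M)J(Y+Q_0M)^*\\
&-(I+Q_1)J(I+Q_1)^*.\label{eq:D}
\end{align}
By \eqref{eq:key}, the quadratic part of $\cD(Q)$ is exactly $-UJU^*$. Hence
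\[
\Lambda(Q):=\cD(Q)+UJU^*
\]
{\em is affine in $Q$}.

Now \eqref{eq:youla} splits $\nu$ into a part driven by $(w,v_1)$ and an orthogonal part driven by $v_2$. The spectrum of $\nu$ is thus $S=UU^*+VV^*$. For an admissible controller we also have $\Lambda(Q)=UJU^*+VJV^*$. It follows that $S+i\Lambda(Q)=U\Omega U^*+V\Omega V^*$, and so
\begin{equation}\label{eq:floor}
S+i\Lambda(Q)\ \ge\ U\Omega U^*
\end{equation}
is necessary. This is the counterpart of the covariance inequality in \cite{CGP}. The next theorem shows that nothing else is required.

\begin{thm}\label{thm:feas}
Let $Q\in RH_2$, and let $S=S^*$ be real rational and integrable on the imaginary axis. There is an admissible controller with parameter $Q$ for which $\nu$ has spectrum $S$ if and only if \eqref{eq:floor} holds.
\end{thm}

\begin{IEEEproof}
Assume \eqref{eq:floor}, that is, $\Psi:=S-UU^*+i\cD(Q)\ge0$. By reflection, $S-UU^*-i\cD(Q)\ge0$ as well. Hence $\Psi\le2S$ and $\Psi$ is integrable.

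Let $\chi$ be any real Hurwitz polynomial for which $\chi\chi^*\Psi$ is a polynomial matrix. A polynomial matrix that is positive semidefinite on the imaginary axis equals $\Phi(i\omega)\Phi(i\omega)^*$ there, for some polynomial matrix $\Phi$ with complex coefficients \cite{Yak}. Factor $\chi\chi^*\Psi$ in this way. By integrability, $\Phi/\chi$ is strictly proper.

Write $\Phi=\Phi_R+i\Phi_I$, where $\Phi_R,\Phi_I$ have real coefficients. Let $\Phi^\flat$ be the matrix whose columns are taken alternately from $\Phi_I$ and $\Phi_R$. With $T=I\otimes[i,1]'$ we have $\Omega=TT^*$ and $\Phi^\flat T=\Phi$, so that on the axis
\begin{equation}\label{eq:flat}
\Phi^\flat\Omega(\Phi^\flat)^*=\Phi\Phi^*.
\end{equation}
Thus $V=\Phi^\flat/\chi$ lies in $RH_2$ and $V\Omega V^*=\Psi$. Adding and subtracting the reflected identity gives
\[
VV^*=S-UU^*,\qquad VJV^*=\cD(Q).
\]
Lemma \ref{lem:PR}, applied to \eqref{eq:K}, provides the controller.
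\end{IEEEproof}

Since $\Omega\ge0$ and $\Lambda$ is affine, \eqref{eq:floor} is convex in $(Q,S)$. The state covariance is $P$ plus the covariance of
\[
\hat x=(sI-A+BK)^{-1}(B\nu+Bv_1+Le),
\]
which is affine in $(Q,S)$. Therefore {\em the state covariances that can be assigned by coherent feedback form a convex set}.

\section{Minimum-cost steering}
Having described the attainable statistics, we turn to the choice among them.

\begin{problem}\label{prob}
Find the infimum $\gopt$ of $\gamma$ over all admissible controllers and, for given $\epsilon>0$, an admissible controller with $\gamma\le\gopt+\epsilon$.
\end{problem}

\subsection{The optimal cost and conditions for optimality}
Stationarity of $\E\{x'\Pi x\}$ together with \eqref{eq:ctrlARE} gives
\begin{equation}\label{eq:square}
\gamma=\tr\big(\Pi(BB'+B_wB_w')\big)+\E\{\eta'R\eta\},\qquad \eta=\beta+Kx.
\end{equation}
The two terms of $\eta=\nu+K(x-\hat x)$ are orthogonal. Therefore
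\begin{equation}\label{eq:cost}
\gamma=\gcl+\int\tr(RS),\qquad
\gcl:=\tr\big(\Pi(BB'+B_wB_w')\big)+\tr(RKPK').
\end{equation}
The constant $\gcl$ is the classical LQG cost, which one would obtain by ignoring \eqref{eq:PR}. Let $\|\cdot\|_1$ denote the trace norm of a matrix. Since $\|R^{1/2}VJV^*R^{1/2}\|_1\le\tr(RVV^*)$, every admissible controller satisfies $\gamma\ge\gcl+f(Q)$, where
\begin{equation}\label{eq:f}
f(Q):=\int\Big(\tr(RUU^*)+\big\|R^{1/2}\cD(Q)R^{1/2}\big\|_1\Big).
\end{equation}
We regard $f$ as a function on all of $H_2$ with values in $[0,\infty]$. It is finite at $Q=[0,X-I]$, where $\cD=-YJY^*$.

To state the dual problem, let $\cS$ consist of the functions $p(s)/(1-s^2)^k$, where $k\ge1$ and $p$ is a real polynomial matrix of degree at most $2k-2$. Weierstrass' theorem in the variable $(1-s)/(1+s)$ has the following consequence.
\begin{itemize}
\item[(W)] Let $F$ be continuous on the axis and unchanged by reflection, and let $(1+\omega^2)F$ have a finite limit as $|\omega|\to\infty$. Then $F$ is a limit of elements of $\cS$ in the norm $\sup_\omega(1+\omega^2)\|\cdot\|$. If $F$ is Hermitian or skew-Hermitian, the approximants can be chosen likewise.
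\end{itemize}
Let $\cG$ be the convex set of Hermitian functions $\Gamma\in i\cS$ with $-R<\Gamma<R$, and put
\[
\ell(Q,\Gamma)=\int\tr\big(RUU^*+i\Gamma\cD(Q)\big),\qquad
g(\Gamma)=\inf_{Q\in H_2}\ell(Q,\Gamma).
\]

\begin{thm}\label{thm:opt}
The functional $f$ is convex and weakly lower semicontinuous, and
\begin{equation}\label{eq:main}
\gopt=\gcl+\min_{Q\in H_2}f(Q)=\gcl+\sup_{\Gamma\in\cG}g(\Gamma).
\end{equation}
\end{thm}

\begin{IEEEproof}
{\em Convexity.} The integrand of $\ell$ equals
\begin{equation}\label{eq:split}
\tfrac12\tr\big((R-\Gamma)U(I+iJ)U^*\big)+\tfrac12\tr\big((R+\Gamma)U(I-iJ)U^*\big)+\tr\big(i\Gamma\Lambda(Q)\big).
\end{equation}
Hence $\ell(\cdot,\Gamma)$ is convex and continuous on $H_2$.

We claim that $f=\sup_{\Gamma\in\cG}\ell(\cdot,\Gamma)$. Clearly $\ell\le f$. The two integrands agree when $\Gamma$ is replaced by
\[
R^{1/2}\operatorname{sign}\big(iR^{1/2}\cD(Q)R^{1/2}\big)R^{1/2},
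\]
a function that changes sign under reflection. Truncate it to a long symmetric interval, mollify it with an even kernel, multiply it by a number slightly below one, and apply (W) to $-i$ times the result. As $\cD(Q)\in L^1+L^2$, we obtain elements of $\cG$ along which $\ell(Q,\Gamma)\to f(Q)$, also when $f(Q)=\infty$.

Thus $f$ is convex and weakly lower semicontinuous. Moreover, $\ell(\cdot,0)\le f$ is coercive because $EE^*=DD'>0$. So $f$ attains its minimum.

{\em Duality.} Clearly $g(\Gamma)\le\min f$. Let $r<\min f$. The sets $\{Q:\ell(Q,\Gamma)\le r\}$ are weakly closed and have empty intersection, and the one with $\Gamma=0$ is weakly compact. Hence there are finitely many $\Gamma_j$ such that $\max_j\ell(Q,\Gamma_j)>r$ for every $Q$. These functions of $Q$ are convex, so separation in finite dimensions gives convex weights $\lambda_j$ with $\sum_j\lambda_j\ell(Q,\Gamma_j)\ge r$ for every $Q$. That is, $g(\sum_j\lambda_j\Gamma_j)\ge r$.

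{\em Achievability.} We already know that $\gopt\ge\gcl+\min f$. For the reverse inequality, take a minimizer $Q$ and write
\[
Q_1=X-I+Z,\qquad F=ZJ+JZ^*.
\]
Since $X-I$, $Y$ and $N$ belong to $RH_2$, expanding \eqref{eq:D} shows that every term of $\cD(Q)+F$ contains two $L^2$ factors, any other factors being bounded. Thus $\cD(Q)+F$ is a continuous function of $Q\in H_2$ with values in $L^1$. As $f(Q)<\infty$, it follows that $F\in L^1\cap L^2$.

By (W) there are skew-Hermitian $F_j\in\cS$ converging to $F$ in both $L^1$ and $L^2$. Define $Z_jJ$ to be the orthogonal projection of $F_j$ onto $H_2$. Then $F_j=Z_jJ+JZ_j^*$ and $Z_j\to Z$ in $H_2$. Approximate $Q_0$ by the partial sums of its Laguerre expansion with pole at $-1$. Along these approximations, $U$ converges in $L^2$ and $\cD$ converges in $L^1$. We may therefore replace $Q$ by a rational parameter with $f(Q)\le\min f+\epsilon$, for which $Q_0$ and $Z$ have poles only at $-1$.

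Now $\cD(Q)$ is rational and integrable. Hence (W) applies to
\[
\Xi=R^{-1/2}\,\big|iR^{1/2}\cD(Q)R^{1/2}\big|\,R^{-1/2},
\]
and there is a Hermitian $S_0\in\cS$ with $\Xi\le S_0\le\Xi+\epsilon I/(1+\omega^2)$. Since $\Xi+i\cD(Q)\ge0$, the spectrum $S=UU^*+S_0$ satisfies \eqref{eq:floor}. By Theorem \ref{thm:feas} and \eqref{eq:cost}, some admissible controller has cost at most $\gcl+f(Q)+\frac\epsilon2\tr R$.
\end{IEEEproof}

Each $g(\Gamma)$ is the value of an ordinary Wiener--Hopf problem. Indeed, stack the columns of $Q$ into a vector $q$. By \eqref{eq:split},
\[
\ell=\ell(0,\Gamma)+\int\big(q^*\Psi q+2\re p^*q\big),
\]
where $\Psi$ is real rational, bounded and uniformly positive, and $p\in L^2$ is real rational. Let $\Psi=\Psi_+^*\Psi_+$ with $\Psi_+$ and its inverse stable, and let $[\cdot]_+$ be the projection onto $H_2$. Then
\begin{equation}\label{eq:g}
g(\Gamma)=\ell(0,\Gamma)-\big\|[(\Psi_+^*)^{-1}p]_+\big\|_{H_2}^2 .
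\end{equation}
Thus an admissible controller satisfies $\gamma<\gopt+\epsilon$ if and only if $\gamma<\gcl+g(\Gamma)+\epsilon$ for some $\Gamma\in\cG$. Such a certificate is checked by one spectral factorization.

\subsection{Numerical optimization scheme}
As in \cite{CGP}, a Schur complement turns the optimization into a semidefinite program. For $k\ge1$ let
\[
\chi_k(s)=(s+1)^k\det(sI-A+LC),\qquad G(s)=[I,sI,\ldots,s^{n+k-1}I]/\chi_k(s).
\]
Restrict $Q\in RH_2$ by requiring that $(s+1)^kQ_0$ and $\chi_kQ_1$ be polynomial. Then $U=G\sU$, where the real matrix $\sU$ depends linearly on the finitely many coefficients of $Q$. Let $f_k$ be the minimum of
\begin{subequations}\label{eq:sdp}
\begin{equation}
\tr\Big(\big(\textstyle\int G^*RG\big)\re W\Big)
\end{equation}
over these coefficients and over constant Hermitian matrices $W$, subject to
\begin{equation}
G(\im W)G^*=\Lambda(Q),\qquad
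\begin{bmatrix}W&\sU\Omega\\ \Omega\sU'&2I\end{bmatrix}\ge0 .
\end{equation}
\end{subequations}
After multiplication by $\chi_k\chi_k^*$, the equality constraint is a finite system of linear equations. Since $\Omega^2=2\Omega$, the inequality says that $W\ge\sU\Omega\sU'$.

\begin{thm}\label{thm:sdp}
The program \eqref{eq:sdp} has a solution for every $k$. Each solution yields an admissible controller of cost $\gcl+f_k$, and $\gcl+f_k$ decreases to $\gopt$.
\end{thm}

\begin{IEEEproof}
Given a feasible pair $(Q,W)$, use \eqref{eq:flat} for constant matrices to write $W-\sU\Omega\sU'=\sV\Omega\sV'$ with $\sV$ real. Then $V=G\sV$ satisfies
\[
VJV^*=\cD(Q),\qquad UU^*+VV^*=G(\re W)G^*.
\]
So \eqref{eq:K} and Lemma \ref{lem:PR} give an admissible controller whose cost is $\gcl$ plus the objective.

Conversely, let $Q$ be as above, and let $V\in RH_2$ satisfy $VJV^*=\cD(Q)$ with $\chi_kV$ polynomial. Then $V=G\sV$, and $W=\sU\Omega\sU'+\sV\Omega\sV'$ is feasible with the same cost. This shows that $f_{k+1}\le f_k$. It also shows feasibility, by taking $Q=[0,X-I]$ and $V=Y(I\otimes\diag(1,-1))$. The minimum is attained because $\int G^*RG>0$, so that the objective bounds $W$ and hence $Q$.

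Finally, the parameters constructed in the proof of Theorem \ref{thm:opt} are of the present form for large $k$. For them we may take $\chi=\chi_k$ in the proof of Theorem \ref{thm:feas}. Hence $f_k\to\min f$.
\end{IEEEproof}

This solves Problem \ref{prob}. One solves \eqref{eq:sdp} for increasing $k$ and evaluates \eqref{eq:g} along an enumeration of the elements of $\cG$ with rational coefficients. Since $g$ is continuous in these coefficients, the upper and lower bounds come within $\epsilon$ of each other after finitely many steps.

\subsection{Nonlinear controllers}
We next allow the controller to be any quantum system, possibly nonlinear and in a non-Gaussian state, that emits a field $du=\beta\,dt+dv_1$. Put $B_o=[B_w,B]$ and $D_o=[D,0]$, and define $C_o$ by $\Theta C_o'=-B_oJ$. The full output of the plant is
\[
dy_o=C_ox\,dt+\begin{bmatrix}dw\\ du\end{bmatrix},
\]
and $y=D_oy_o$ by \eqref{eq:PRplant}. The components $p'y_o$ with $D_oJp=0$ never reach the controller, and we call them {\em discarded}. We assume only the following about the loop.
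\begin{itemize}
\item[(a)] The self-adjoint processes $x,\beta$ have finite second moments, are mean-square continuous and satisfy \eqref{eq:plant}. They are wide-sense stationary, jointly with the increments of $(w,v_1)$.
\item[(b)] $x(t)$ and $\beta(t)$ are orthogonal to the increments of $(w,v_1)$ after time $t$.
\item[(c)] $x(t)$ has commutator matrix $2i\Theta$ and commutes with $\beta(t)$. Both commute with the increments of the discarded outputs before time $t$.
\end{itemize}
Property (b) is causality. Property (c) says that plant and controller are distinct systems, and that their observables commute with fields which have already left the network. The latter is the standard nondemolition property \cite{NY}.

\begin{thm}\label{thm:nonlin}
Every loop that satisfies (a)--(c) has $\E\{z'z\}\ge\gopt$.
\end{thm}

\begin{IEEEproof}
Identity \eqref{eq:square} uses only (a) and (b). We construct $Q\in H_2$ such that
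\[
\E\{\eta'R\eta\}\ge\tr(RKPK')+f(Q).
\]

Project the components of $\eta(t)$ onto the closed complex span of the increments of $(w,v_1)$, for the inner product $\E\{p^\dagger q\}$. Since $\Omega(I-iJ)=0$, every element of this span is a stochastic integral with a real $L^2$ kernel. By (b) the kernel is causal, so that
\[
\eta(t)=\int_{-\infty}^t\big(\phi(t-s)\,dw(s)+q_1(t-s)\,dv_1(s)\big)+\eta^\perp(t).
\]
For $\tau\ge0$ define $\rho(\tau)\Theta=\im\E\{\eta(t)x(t-\tau)'\}$. The function $\rho$ is bounded, and $\rho(0)=K$ by (c). Also by (c), the density of $\im\E\{\eta(t)\,dy_o(t-\tau)'\}$ annihilates the kernel of $D_oJ$. It therefore equals $\lambda(\tau)D_oJ$ for a locally square-integrable $\lambda$. The corresponding density for $(dw,du)$ is then $(\lambda D_o+\rho B_o)J$. Its two blocks give
\begin{equation}\label{eq:blocks}
\phi=\lambda D+\rho B_w,\qquad \im\E\{\eta(t)\beta(t-\tau)'\}=(\rho B-q_1)J .
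\end{equation}
The state equation gives $-\dot\rho\Theta=\rho\Theta A'+(\lambda D_o+\rho B_o)JB_o'$. By \eqref{eq:PRplant} this is
\[
\dot\rho=\rho A+\lambda C.
\]

Put $q_0=\lambda+\rho L$. Then $\dot\rho=\rho(A-LC)+q_0C$ and $\phi=q_0D+\rho(B_w-LD)$, and \eqref{eq:filterARE} yields
\[
\phi\phi'=q_0DD'q_0'-\frac{d}{d\tau}(\rho P\rho').
\]
As $\phi\in L^2$ and $\rho$ is bounded, $q_0\in L^2$. Since $A-LC$ is Hurwitz, $\rho$ is in $L^2$ and tends to zero. Let $Q_0,Q_1,\hat\rho,\hat\lambda,\hat\phi$ be the Laplace transforms. The last identity shows that
\begin{equation}\label{eq:three}
\E\{\eta'R\eta\}=\tr(RKPK')+\int\tr(RUU^*)+\E\{(\eta^\perp)'R\eta^\perp\}.
\end{equation}

By \eqref{eq:blocks}, the imaginary part of the correlation function of $\eta^\perp$ has Fourier transform
\begin{equation}\label{eq:comm}
F-F^*-\hat\phi J\hat\phi^*-Q_1JQ_1^*,\qquad F=(\hat\rho B-Q_1)J+\hat\rho\Theta K'.
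\end{equation}
From $\hat\rho=(K+Q_0C)H$ we get $X+Q_0N=I+\hat\rho B$ and $Y+Q_0M=\hat\lambda$. From \eqref{eq:PRplant} and $\hat\rho A+\hat\lambda C=s\hat\rho-K$ we get
\[
\hat\phi J\hat\phi^*+\hat\rho BJB'\hat\rho^*=\hat\lambda J\hat\lambda^*+\hat\rho\Theta K'+K\Theta\hat\rho^*.
\]
Substituting these in \eqref{eq:D} shows that \eqref{eq:comm} equals $\cD(Q)$.

Let $S^\perp$ be the density of the absolutely continuous part of the symmetrized spectrum of $\eta^\perp$. Bochner's theorem gives $S^\perp+i\cD(Q)\ge0$, and reflection gives $S^\perp-i\cD(Q)\ge0$. Hence $\tr(RS^\perp)\ge\|R^{1/2}\cD(Q)R^{1/2}\|_1$. The claim now follows from \eqref{eq:three} and Theorem \ref{thm:opt}.
\end{IEEEproof}

\section{Example}
We consider a single optical mode in which gain exceeds loss,
\begin{align*}
dx&=x\,dt+du-dw_1+2\sigma\,dw_2,\\
dy&=x\,dt+dw_1,
\end{align*}
where all signals have two components and $\sigma=\diag(1,-1)$. Conditions \eqref{eq:PRplant} hold with $\Theta=J$. The task is to stabilize the mode with least control power, so $z=\beta$. With $\alpha=2\sqrt2$ we find
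\[
\Pi=K=2I,\qquad P=(2+\alpha)I,\qquad L=(1+\alpha)I,\qquad\gcl=40+16\sqrt2.
\]
The functions $X,Y,M,N$ are multiples of the identity, and we treat them as scalars:
\begin{equation}\label{eq:exdata}
M=\frac{s-1}{s+\alpha},\qquad N=\frac1{s+\alpha},\qquad XM-YN=\frac{s+1}{s+\alpha}.
\end{equation}
Even for this plant, the limit in Theorem \ref{thm:sdp} cannot be avoided. A similar phenomenon is known in classical mixed $H_2/H_\infty$ control \cite{Meg}.

\begin{prop}\label{prop:ex}
For this plant and every $k$, the infimum of $\gamma$ over admissible controllers with at most $k$ states is strictly greater than $\gopt$.
\end{prop}

\begin{IEEEproof}
Suppose not. Then $f$ has a minimizing sequence of parameters of McMillan degree at most $n+k$. The sequence is bounded in $H_2$, and any weak limit point minimizes $f$. Weak convergence implies convergence of the Taylor coefficients at $s=1$, and so it preserves a bound on the rank of their Hankel matrix. By Kronecker's theorem the limit is rational.

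Let $O$ range over the group of eight matrices generated by $J$ and $\sigma$. Since $O'JO=\pm J$, the substitution $Q_j\mapsto OQ_jO'$ preserves $f$. By convexity, averaging over the group gives a rational minimizer of the form $Q=[q_0I,q_1I]$. For such parameters,
\[
f=2\int\big(|q_0|^2+|q_1|^2+|\mu-r|\big),
\]
where
\[
\mu=|X+q_0N|^2-|Y+q_0M|^2,\qquad r=|1+q_1|^2.
\]

Keep $q_0$ fixed. Bode's integral formula gives $\int\log r\ge\int2\re q_1$, with equality when $1+q_1$ has no zeros in the open right half-plane. Therefore
\[
\int\big(|q_1|^2+|\mu-r|\big)\ \ge\ \int\big(r-1-\log r+|\mu-r|\big).
\]
At each frequency, the integrand on the right has the unique minimizer $r=\max(\mu,\frac12)$. The resulting value can be approached by rational $q_1$. Indeed, $\mu-1=O(\omega^{-2})$, so we may approximate $\max(\mu,\frac12)-1$ by (W) and take minimum-phase spectral factors.

Our minimizer must thus satisfy $r=\max(\mu,\frac12)$. The rational functions $r$ and $\mu$ then agree at all high frequencies, and hence everywhere. It follows that $\mu\ge\frac12$ on the whole axis.

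Since $|N|\le|M|$ and $M\ne0$ on the axis, we conclude that
\[
|(Y+q_0M)N|<|(X+q_0N)M|
\]
there and at infinity. By Rouch\'e's theorem, $(X+q_0N)M$ has as many zeros in the right half-plane as
\[
(X+q_0N)M-(Y+q_0M)N=XM-YN.
\]
By \eqref{eq:exdata} the former vanishes at $s=1$, whereas the latter has no such zero. This is a contradiction.
\end{IEEEproof}

\section{Concluding remarks}
We have characterized the stationary statistics that coherent feedback can produce, and have used the characterization to solve the coherent quantum LQG problem over controllers of all orders. The viewpoint is that of \cite{CGP}: statistics are chosen first, and a controller is built to match them afterwards. Much of the classical theory survives. The two Riccati equations give the term $\gcl$, the remaining problem is convex, and linear controllers suffice. What is lost is the bound on the order of the controller.

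We have not estimated the rate of convergence in Theorem \ref{thm:sdp}, nor treated controllers that are coupled to the plant through a direct Hamiltonian interaction. The best controller of a prescribed order also remains to be found, although \eqref{eq:main} now measures how far any such design is from the optimum.

\end{document}
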